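\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{ai}{AI Declaration}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Every Orthogonal Four-Colouring of the Sphere is Octahedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, if $S^2$ is partitioned into four arbitrary sets, none of which contains two orthogonal vectors, then, after a rotation and away from the coordinate great circles, these sets are the four pairs of opposite octants. This answers a question of Holmsen and Lee from 2015, who expected other colourings to exist. Noel's recent theorem that the real orthogonality graph has circular chromatic number four is a direct consequence.
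\end{abstract}

\section{Introduction}

A function $c:S^2\to\{0,1,2,3\}$ is an \emph{orthogonal $4$-colouring} if $c(x)\neq c(y)$ whenever $\ip{x}{y}=0$. A \emph{frame} is an ordered orthonormal basis $U=(u_1,u_2,u_3)$ of $\R^3$. We call the $u_a$ its \emph{vertices} and the great circles $u_a^\perp$ its \emph{walls}. The points $x$ off the walls fall into four pairs of opposite open octants, which we call the \emph{triangles} of $U$. The triangle $T_0$ consists of those $x$ for which the three numbers $\ip{u_a}{x}$ have the same sign, and $T_a$ consists of those for which the $a$th sign differs from the other two. We prove the following, with no regularity assumption on $c$.

\begin{thm}
\label{th:main}
For every orthogonal $4$-colouring $c$ of $S^2$, there is a frame such that $T_i\subseteq c^{-1}(i)\subseteq\overline{T_i}$ for $0\leq i\leq 3$.
\end{thm}

Colourings of this form are called \emph{octahedral}. They were constructed by Simmons~\cite{Simmons76} and by Godsil and Zaks~\cite{GodsilZaks88}. Three colours are ruled out by the Kochen--Specker Theorem~\cite{KochenSpecker67}. Theorem~\ref{th:main} therefore says that the orthogonality graph $\mathcal O$ on $S^2$ has only one optimal colouring, up to symmetry and the choices made on the walls.

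Holmsen and Lee~\cite{HolmsenLee16} asked whether a non-octahedral orthogonal $4$-colouring exists. They ruled this out when every colour class has non-empty interior, and also when every class satisfies a three-point condition suggested by Noel. They nevertheless believed that such colourings exist, and there was evidence for this. Valuations give an orthogonal $3$-colouring of $S^2\cap\Q^3$ with dense classes~\cite{GodsilZaks88} and, as Baek observed~\cite[Section~4]{HolmsenLee16}, an orthogonal $9$-colouring of all of $S^2$ with dense classes. Theorem~\ref{th:main} answers their question in the negative. By compactness, it also has a finite form: every finite $X\subseteq S^2$ lies in a finite set all of whose orthogonal $4$-colourings are octahedral on $X$.

Our starting point was the paper of Noel~\cite{Noel26}, which proves Ghebleh's conjecture~\cite{Ghebleh07} that the circular chromatic number of $\mathcal O$ is four. To see that Theorem~\ref{th:main} implies this, suppose that $p<4q$ and that $f:S^2\to\{0,\dots,p-1\}$ satisfies $q\leq|f(x)-f(y)|\leq p-q$ on every edge. Then $\lfloor f/q\rfloor$ is an orthogonal $4$-colouring, and so it is octahedral. Every point of a triangle has a neighbour in each of the other triangles, so there is an infinite walk with $x_k\in T_{k\bmod 4}$. Along it, $f(x_{4k+4})\geq f(x_{4k})+4q-p$ for all $k$, which is impossible.

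In the next section, we reduce Theorem~\ref{th:main} to two statements. The first (Theorem~\ref{th:rational}) says that $c$ is octahedral on the directions of integer vectors, and hence on every rotated copy of this countable set. The second (Theorem~\ref{th:hinge}) compares two copies which share a point. We prove it in Section~\ref{sec:hinge}, using somewhere dense colour classes as in~\cite{CherkashinVoronov24,Noel26}. In Section~\ref{sec:measurable} we classify the measurable colourings, and in Section~\ref{sec:rational} we deduce Theorem~\ref{th:rational} by an arithmetic argument over $\Z[\sqrt2]$.

The strategy of extracting a measurable colouring from an arbitrary one comes from the work of OpenAI~\cite{OpenAI26} and Davies~\cite{Davies26} on Euclidean spaces. Their arguments use translations, which the sphere lacks. From~\cite{HolmsenLee16} we take the idea of playing the boundary between two colours against the boundary between the other two.

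\section{A Reduction}
\label{sec:reduction}

From now on, we work in the projective plane $P=S^2/\{\pm1\}$, where great circles become \emph{lines} and each $T_i$ becomes a single open triangle. We call $x$ the \emph{pole} of the line $x^\perp$. A \emph{colouring} is a map $c:P\to\{0,1,2,3\}$ which separates orthogonal points. No line contains the colour of its pole, and so no line contains all four colours. For any frame,
\begin{equation}
\label{eq:polar}
x^\perp\cap T_i\neq\emptyset\quad\Longleftrightarrow\quad x\notin\overline{T_i}.
\end{equation}
Every permutation of the four triangles can be achieved by permuting and negating the vertices, so the four colours play symmetric roles.

Let $P_\Q\subseteq P$ be the set of directions of non-zero integer vectors. We say that a frame \emph{fits} a set $X\subseteq P$ if $x\in\overline{T_{c(x)}}$ for all $x\in X$. In that case, every point of $X\cap T_i$ has colour $i$.

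\begin{thm}
\label{th:rational}
For every colouring of $P$, some frame fits $P_\Q$.
\end{thm}

Applying this to $c\circ g$ shows that some frame fits $gP_\Q$ for every $g\in SO(3)$. We must show that the frame does not depend on $g$.

\begin{thm}
\label{th:hinge}
Let $c$ be a colouring of $P$ and let $U$ fit $P_\Q$. Let $z\in T_0$ be a rational unit vector with $\ip{u_a}{z}^2<1/2$ for all $a$. If $\rho$ is a rotation about $z$ and $U'$ fits $\rho P_\Q$, then $|\ip{u_a'}{z}|=|\ip{u_a}{z}|$ for all $a$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose one point from each antipodal pair to obtain a colouring of $P$. Let $U$ fit $P_\Q$ and let $o_i$ be the centre of $T_i$.

Let $z$ be a rational unit vector close to $o_0$, and let $d$ be its distance from the walls of $U$. By Theorem~\ref{th:hinge}, for every rotation $\rho$ about $z$, all points of $\rho P_\Q$ at distance less than $d$ from $z$ have colour $0$. So, for a dense set of $r<d$, the whole circle of radius $r$ about $z$ has colour $0$. Letting $z\to o_0$, we see that every line at distance less than $\arcsin(1/\sqrt3)$ from $o_0$ contains colour $0$. Hence every $x$ of colour $0$ satisfies $|\ip{x}{o_0}|\geq1/\sqrt3$.

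Now let $U'$ fit $gP_\Q$, where $g\in SO(3)$ is arbitrary. Colour $0$ is dense in $T_0'$, and so, for a suitable sign of $o_0$, we have $\ip{u'_a}{o_0}\geq1/\sqrt3$ for all $a$. The squares of these numbers sum to one. Thus equality holds, and $o_0$ is the centre of $T_0'$. In the same way, $o_i$ is the centre of $T_i'$ for every $i$. The four centres determine the triangles, so $T_i'=T_i$.

The sets $gP_\Q$ cover $P$, and therefore $U$ fits $P$. If $x\in S^2\setminus\overline{T_i}$, then \eqref{eq:polar} gives a point of colour $i$ orthogonal to $x$. So $c(x)\neq i$, as required.
\end{proof}

\section{Rotating the Rational Points}
\label{sec:hinge}

We begin with an observation about two frames in general position.

\begin{lem}
\label{lem:overlay}
If $U$ and $U'$ are frames with $\ip{u_a}{u_b'}\neq0$ for all $a,b$, then every triangle of $U$ meets every triangle of $U'$.
\end{lem}

\begin{proof}
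Suppose that two of the triangles are disjoint, and let $C,C'\subseteq\R^3$ be closed octants over them. Both cones are self-dual. Separating $C$ from $C'$ gives a non-zero $x\in C\cap(-C')$, and separating $C$ from $-C'$ gives a non-zero $y\in C\cap C'$. Then $\ip{x}{y}$ is both non-negative and non-positive, so it is zero. Of any two orthogonal vectors in an octant, one is along a vertex. So $U$ and $U'$ have a common vertex or two orthogonal vertices, and either contradicts the hypothesis.
\end{proof}

For the rest of the section, assume the hypotheses of Theorem~\ref{th:hinge}. After a rational rotation, $z=(0,0,1)$. Since $z\in\rho P_\Q$ has colour $0$, we may assume that
\[z_a:=\ip{u_a}{z}>0\qquad\text{and}\qquad z_a':=\ip{u_a'}{z}\geq0.\]
Identify $\nu\in\C$ with the direction of $(\operatorname{Re}\nu,\operatorname{Im}\nu,1)$. Then $z^\perp$ is the line at infinity, and $\nu,\nu'$ are orthogonal if and only if $\operatorname{Re}(\nu\overline{\nu'})=-1$. The finite points of $P_\Q$ form the field $G:=\Q(\sqrt{-1})$, and $\rho$ is multiplication by some $h$ with $|h|=1$. Let $\Theta:=\{\theta\in G:|\theta|=1\}$, which is dense in the unit circle.

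For $|\theta|=1$, the reflection $\nu\mapsto h\theta\bar\nu$ comes from an orthogonal reflection of $\R^3$ fixing $z$. Let $U^\theta$ be the image of $U'$ under it, with triangles $T_i^\theta$. Let $L(\theta,\nu)$ be the line through $\nu$ perpendicular to the mirror $\R\sqrt{h\theta}$. Write $y(\theta,\nu)$ for the colour of its pole and $\alpha(\theta)$ for the colour of its point at infinity. Note that $\alpha(\theta)\neq0$ and $\alpha(\theta)\neq\alpha(-\theta)$.

If $\theta\in\Theta$ and $\nu\in G$, then $L(\theta,\nu)$ contains both $\nu\in P_\Q$ and $h\theta\bar\nu\in\rho P_\Q$. Therefore
\begin{equation}
\label{eq:lists}
y(\theta,\nu)\neq\alpha(\theta),\qquad\text{and}\qquad y(\theta,\nu)\neq i\ \text{ if }\ \nu\in T_i\cup T_i^\theta.
\end{equation}
For any $A,B\in\C$, the number $(A\theta-\bar Ah)/\sqrt{h\theta}$ is purely imaginary. So the lines $L(\theta,B+A\theta)$ all pass through $B+\bar Ah$, and their poles avoid the colour of that point. Thus
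\begin{equation}
\label{eq:three}
\theta\longmapsto y(\theta,B+A\theta)\quad\text{takes at most three values.}
\end{equation}

Let $R(\theta)$ be the orthogonal matrix with entries
\begin{equation}
\label{eq:R}
R_{ab}(\theta):=\ip{u_a}{u_b^\theta}=z_az_b'+\sqrt{(1-z_a^2)(1-z_b'^2)}\,\cos(\arg\theta-\phi_{ab}),
\end{equation}
where the $\phi_{ab}$ are constants. No entry vanishes identically. Hence Lemma~\ref{lem:overlay} applies to $U$ and $U^\theta$ for all but finitely many $\theta$, and we call these values \emph{generic}.

Let $D_i$ be the interior, in the unit circle, of the closure of $\{\theta\in\Theta:\alpha(\theta)=i\}$, and let $I:=\{i:D_i\neq\emptyset\}$. The set $D_1\cup D_2\cup D_3$ is dense. Also $|I|\geq2$, since otherwise $\alpha$ is constant on $\Theta$ outside a nowhere dense set, contradicting $\alpha(\theta)\neq\alpha(-\theta)$. By \emph{side $j$} of $T_0$ we mean its closed side on the wall $u_j^\perp$, which it shares with $T_j$.

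\begin{lem}
\label{lem:side}
Let $\{i,j,m\}=\{1,2,3\}$, let $\theta\in D_i$ and let $j\in I$. Then side $j$ of $T_0$ is disjoint from $T_m^\theta$. If $z$ is not a vertex of $U'$, then side $j$ of $T_0^\theta$ is also disjoint from $T_m$.
\end{lem}

\begin{proof}
Suppose that the first statement fails. Then it fails for some $\theta_1\in\Theta\cap D_i$ with $\alpha(\theta_1)=i$. Choose an open disc $\Delta\subseteq\C$ with closure in $T_m^{\theta_1}$, such that a diameter $S$ splits $\Delta$ into a half in $T_0$ and a half in $T_j$.

Choose a generic $\theta_3\in\Theta\cap D_j$ with $\alpha(\theta_3)=j$. By \eqref{eq:lists}, the function $y(\theta_3,\cdot)$ takes only the values $i$ and $m$ on $G\cap T_0$. By Lemma~\ref{lem:overlay}, it takes both. Since $T_0$ is a convex subset of $\C$, it contains a closed segment $J$ whose ends are points of $G$ with different values.

Now choose $\theta_2,\theta_4\in\Theta$ very close to $\theta_1,\theta_3$, respectively, but distinct from them, with $\alpha(\theta_2)=i$ and $\alpha(\theta_4)=j$. In particular, $\Delta\subseteq T_m^{\theta_2}$. Given $A,B\in\C$, put $\nu_r:=B+A\theta_r$. Any two of the $\nu_r$ can be prescribed freely and they determine $(A,B)$. If both lie in $G$, then so do $A$ and $B$. Call $(A,B)$ \emph{admissible} if $\nu_1,\nu_2$ lie in opposite open halves of $\Delta$ and $\nu_3,\nu_4\in T_0$. This is an open condition. If $(A,B)\in G^2$ is admissible, then \eqref{eq:lists} gives $\{y(\theta_1,\nu_1),y(\theta_2,\nu_2)\}=\{0,j\}$, and so \eqref{eq:three} gives
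\begin{equation}
\label{eq:equal}
y(\theta_3,\nu_3)=y(\theta_4,\nu_4).
\end{equation}

Every $\nu_3\in J$ comes from an admissible pair. Indeed, $\nu_2-\nu_1=\kappa(\nu_3-\nu_1)$, where $\kappa=(\theta_2-\theta_1)/(\theta_3-\theta_1)$. This number is small, and it is not real because three points of a circle are not collinear. So we can choose $\nu_1\in S$ near the centre of $\Delta$ such that $\nu_2-\nu_1$ is not parallel to $S$, and then push $\nu_1$ slightly into the half not containing $\nu_2$. The point $\nu_4$ is close to $\nu_3$, so it lies in $T_0$.

Keeping $\nu_4\in G$ fixed in \eqref{eq:equal}, we see that every point of $J$ has a neighbourhood in which $y(\theta_3,\cdot)$ is constant on $G$. This contradicts the connectedness of $J$.

For the second statement, use the coordinate $\theta\bar\nu$ in place of $\nu$. This exchanges the roles of the two frames and turns $B+A\theta$ into $\bar A+\bar B\theta$. The same proof applies, because $T_0'$ is a convex subset of $\C$ and none of its sides lies at infinity.
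\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hinge}]
First, we show that $I=\{1,2,3\}$. Suppose that $I=\{i,j\}$, and let $m$ be the third index. The vertex $u_m$ lies on sides $i$ and $j$ of $T_0$. By Lemma~\ref{lem:side}, we have $u_m\notin T_m^\theta$ for a dense set of $\theta$, and hence for all $\theta$. So $T_m'$ misses the circle about $z$ through $u_m$, whose radius is strictly between $\pi/4$ and $\pi/2$. However, $T_m'$ is connected, and its closure has points at distances $\arccos z_m'$, $\arcsin z_m'$ and $\pi/2$ from $z$. One of the first two is at most $\pi/4$, which is a contradiction.

Next, suppose that $z=u_b'$, and let $p,q$ be the other two indices. Then $T_p'$ and $T_q'$ are opposite quadrants of $\C$. Being orthogonal, $u_p$ and $u_q$ subtend an angle greater than $\pi/2$ at the origin of $\C$. Hence $u_p\in T_p^\theta$ and $u_q\in T_q^\theta$ for a non-empty open set of $\theta$. But Lemma~\ref{lem:side} shows that, if $\theta\in D_i$, then $u_m\notin T_m^\theta$ for both $m\neq i$. So $z$ is not a vertex of $U'$.

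We claim that, for every generic $\theta\in D_1\cup D_2\cup D_3$,
\begin{equation}
\label{eq:signs}
R_{ab}(\theta)R_{ba}(\theta)>0\quad\text{for all }a\neq b.
\end{equation}
By symmetry, let $\theta\in D_1$. Say that a vector has \emph{type $2$} if its signs are $\pm(+,-,+)$, and \emph{type $3$} if they are $\pm(+,+,-)$. By Lemma~\ref{lem:side}, for $m=2,3$, no non-negative combination of rows $1$ and $m$ of $R$ has type $m$, and the same holds for columns. In particular, the first row and the first column have neither type. So, up to an overall sign, $R$ has the sign pattern
\[\begin{bmatrix}*&+&+\\ \varepsilon&p&q\\ \varepsilon&r&s\end{bmatrix}.\]
Columns $2$ and $3$ give $r\leq p$ and $q\leq s$. If $\varepsilon$ is negative, then rows $2$ and $3$ give $p\leq q$ and $s\leq r$. These two rows then have identical signs, although they are orthogonal. Hence $\varepsilon$ is positive, and the rows give $q\leq p$ and $r\leq s$.

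It remains to show that $q=r$. If not, we may exchange the indices $2$ and $3$ so that $q$ is positive and $r$ is negative. Then rows $2$ and $3$ have signs $(+,+,+)$ and $(+,-,+)$, and orthogonality forces row $1$ to have signs $(-,+,+)$. The segment from row $1$ to row $3$ is orthogonal to row $2$, so it contains no non-negative vector. It must therefore pass through the pattern $(-,-,+)$, which has type $3$. This contradiction proves \eqref{eq:signs}.

By \eqref{eq:R}, the function $R_{ab}$ takes both signs exactly when $z_a^2+z_b'^2<1$. For $a\neq b$, this holds for at least one of $R_{ab}$ and $R_{ba}$, since $z_a^2+z_b^2+z_a'^2+z_b'^2<2$. By \eqref{eq:signs}, both functions then change sign, and they are positive on the same arc. So they have the same ratio of constant term to amplitude. That is, $\lambda_a\lambda_b'=\lambda_b\lambda_a'$, where $\lambda_a:=z_a/\sqrt{1-z_a^2}$ and $\lambda'_a$ is defined similarly. Thus $\lambda'=t\lambda$ for some $t\geq0$. Both vectors satisfy $\sum_a\lambda_a^2/(1+\lambda_a^2)=1$, and so $t=1$.
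\end{proof}

\section{Measurable Colourings}
\label{sec:measurable}

Give $P$ and its set of ordered orthogonal pairs, or \emph{edges}, their rotation-invariant probability measures. We will also use other graphs with a measure on the edges. In a product of such graphs, an edge is an edge in every coordinate, and we use the product measure.

Let $f=(f_0,\dots,f_3)$ and $g=(g_0,\dots,g_3)$ be measurable functions on the vertices whose values are probability vectors. They are \emph{compatible} if $f_i(x)g_i(y)=0$ for all $i$ and almost every edge $xy$. A \emph{measurable colouring} is a function $f$ which is compatible with itself. We say that colour $i$ \emph{occurs} at $x$ if $f_i(x)>0$.

\begin{thm}
\label{th:measurable}
If $f$ is a measurable colouring of $P$, then there is a frame with $f_i=\mathbf 1_{T_i}$ almost everywhere.
\end{thm}

\begin{proof}
Take $f$ to be Borel. A line \emph{omits} $i$ if $f_i$ vanishes almost everywhere on it. Call $z\in P$ \emph{special} if a positive measure of the lines through $z$ omit two colours.

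\medskip\noindent\emph{Step 1: there is a special point.}
Suppose not. Let $M_i(y)$ be the average of $f_i$ on $y^\perp$, and let $m_i(z)$ be the proportion of lines through $z$ which omit $i$. For a rotation $g$,
\[\int_{z^\perp}|M_i(gy)-M_i(y)|\,dy\leq\int_P|f_i\circ g-f_i|\,d\kappa_z,\]
where $\kappa_z$ is the law of a random point on a random line through $z$. This law is absolutely continuous, so the right side tends to zero as $g$ tends to the identity. It follows that $m_i$ is upper semicontinuous.

Almost every line omits the colours occurring at its pole. So $\sum_im_i\geq1$ almost everywhere, and hence everywhere. As no point is special, $\sum_im_i=1$, and therefore every $m_i$ is continuous. Moreover, almost every line omits exactly one colour. So, almost everywhere, $f_i=\mathbf 1_{\{M_i=0\}}$ and consequently $M_i=m_i$. Thus $f_i$ agrees almost everywhere with the indicator of a closed set $Z_i$.

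The sets $Z_i$ cover $P$, and the open sets $V_i:=P\setminus\bigcup_{j\neq i}Z_j$ cover almost all of $P$. After replacing $Z_i$ by $\overline{V_i}$ and redefining $V_i$, we may assume that $Z_i=\overline{V_i}$. Then $x^\perp\cap V_i=\emptyset$ for every $x\in Z_i$. Let $B$ be the set of points in at least two of the $Z_i$. If $B$ contained a segment of a line $z^\perp$, then $z$ would be special, by Fubini's Theorem. So $B$ meets every line in a nowhere dense set.

A dense open subset of a line contains an orthogonal pair, so every line meets at least two of the $V_i$. Hence no point is in three of the $Z_i$. Also, if $\{i,j,k,l\}=\{0,1,2,3\}$ and $x\in Z_i\cap Z_j$, then $x^\perp\subseteq Z_k\cup Z_l$, and by connectedness $x^\perp$ meets $Z_k\cap Z_l$.

The compact set $B$ separates $P$, so it contains a continuum $C$ with more than one point~\cite[Chapter~IV]{HurewiczWallman41}. This continuum lies in a single set $Z_i\cap Z_j$. Choose $w\in Z_k\cap Z_l$. For $x\in C$, the point $w^\perp\cap x^\perp$ lies in $(Z_i\cup Z_j)\cap(Z_k\cup Z_l)\subseteq B$. These points form a connected subset of $w^\perp$, so they all coincide. Thus $C$ lies on a line through $w$, and $B$ contains a segment after all.

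\medskip\noindent\emph{Step 2: lines through a special point.}
Let $z$ be special, and use the coordinates of Section~\ref{sec:hinge} with origin $z$. Let $\Lambda\subseteq[0,\pi)$ be a set of positive measure such that only two colours $k,l$ occur, up to null sets, on the lines through $z$ with directions in $\Lambda$. Let $s(\lambda,r)$ be the value of $f_k-f_l$ at signed distance $r$ in direction $\lambda$. For almost all $\lambda,\lambda',\lambda''\in\Lambda$ and $r\in\R$, we have $s(\lambda,r)=\pm1$ and
\[s(\lambda,r)=-s\left(\lambda',\frac{-1}{r\cos(\lambda-\lambda')}\right)=s\left(\lambda'',\frac{r\cos(\lambda-\lambda')}{\cos(\lambda'-\lambda'')}\right).\]
For fixed $\lambda\neq\lambda''$, the ratio of cosines ranges over a set of positive measure as $\lambda'$ varies. By Steinhaus's Theorem, $s(\lambda'',\cdot)$ is invariant under all positive dilations. So almost every ray from $z$ on these lines has a single colour. Rays at an obtuse angle are joined by edges. Hence, up to null sets, the rays of colour $k$ lie within a right angle, and the rays of colour $l$ are their opposites.

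\medskip\noindent\emph{Step 3: the four quadrants.}
We ignore null sets in this step. Rotate so that $[0,\gamma]$ is the smallest arc containing the directions of the above rays of colour $k$, where $0<\gamma\leq\pi/2$. Then $k$ can occur only in directions $[\gamma-\pi/2,\pi/2]$, and $l$ only in the opposite directions. So Step~2 applies to the directions $(\pi/2,\pi/2+\gamma)$ and the other two colours. It follows that we can list the colours as $c_n$, for $n\in\Z/4\Z$, so that, in direction $n\pi/2+\psi$, only $c_n$ occurs if $0<\psi<\gamma$, and only $c_n$ and $c_{n+1}$ occur if $\gamma<\psi<\pi/2$. If $\gamma=\pi/2$, then we are done.

Otherwise, let $G_n$ be the sector of directions $n\pi/2+\psi$ with $\gamma<\psi<\pi/2$, with polar coordinates $(\psi,r)$. Let $\beta_n$ be the essential infimum of $\psi$ over the points of $G_n$ where $c_{n+1}$ occurs, with $\beta_n=\pi/2$ if there are none. For $\psi<\psi'<\psi''$, there is a path
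\[(\psi,r)\in G_n,\qquad\left(\psi',\frac{1}{r\sin(\psi'-\psi)}\right)\in G_{n+1},\qquad\left(\psi'',\frac{r\sin(\psi'-\psi)}{\sin(\psi''-\psi')}\right)\in G_{n+2}.\]
If $c_{n+1}$ occurs at the first point, then only $c_{n+2}$ occurs at the second, and only $c_{n+3}$ at the third. The first edge gives $\beta_{n+1}\leq\beta_n$, so all of the $\beta_n$ equal some $\beta$. As a function of $\psi'$, the last radius is a diffeomorphism onto $(0,\infty)$. So only $c_{n+3}$ occurs in the part of $G_{n+2}$ beyond $\beta$. The colour classes are therefore four quadrants, which are the triangles of a frame with vertex $z$.
\end{proof}

The field $\Q(\sqrt2)$ has two real embeddings, and so we also need a statement about $P\times P$.

\begin{lem}
\label{lem:product}
If $f$ is a measurable colouring of $P\times P$, then there is a frame such that, for every $i$ and $x\in T_i$, we have $f_i=1$ almost everywhere on a neighbourhood of $(x,x)$.
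\end{lem}

\begin{proof}
For almost every $g\in SO(3)$, the function $x\mapsto f(x,gx)$ is a measurable colouring of $P$. Let $U(g)$ be its frame, defined up to an overall sign. It suffices to show that $U$ agrees almost everywhere with a continuous function, since we can then take its value at the identity. Let $\Sigma$ be the support of the law of $(g,U(g))$. This is a compact set which projects onto $SO(3)$. Call $g$ \emph{regular} if $\Sigma$ contains only one frame over $g$. We must show that every $g$ is regular.

View $SO(3)$ as the three-dimensional projective space with its round metric. The lines through $g$ are the sets $\{g':g'x=gx\}$ for unit vectors $x$, and this identifies the directions at $g$ isometrically with $P$. So the walls of a frame over $g$ give three mutually perpendicular planes through $g$. For regular $g$, call them $H_1(g),H_2(g),H_3(g)$. They depend continuously on the regular point $g$.

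For almost every pair $g,g'$, the direction $x$ of the line joining them has the same colour in $U(g)$ and $U(g')$, namely the colour of $(x,gx)$. Taking limits gives the following.
\begin{quote}
$(*)$ If $(g,U),(g',U')\in\Sigma$ and $g\neq g'$, then the direction of the line $gg'$ lies in $\overline{T_i}\cap\overline{T_i'}$ for some $i$.
\end{quote}

Suppose that $g_0$ is not regular. Two frames over $g_0$ give different colours to some open set of directions. By $(*)$, there is a non-empty open set $B\not\ni g_0$ such that every member of $\Sigma$ over $B$ has one of its planes through $g_0$. Fix a countable dense subset of $\Sigma$. Its projection is dense in $B$, so it supplies two distinct planes through $g_0$. Hence the non-regular points are covered by a countable family $\mathcal L$ of lines. In particular, regular points are dense in every plane.

Let $g\neq g'$ be regular. If the direction of $gg'$ is in $\overline{T_i}$, then we can move it into $T_i$ by perturbing $g'$, and $(*)$ shows in the limit that it is in $\overline{T_i'}$. A point on exactly one wall lies in exactly two closed triangles, and their labels determine the wall. Therefore
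\begin{equation}
\label{eq:symmetric}
g'\in H_a(g)\quad\Longrightarrow\quad g\in H_a(g')
\end{equation}
when $g'$ is on only one of the planes of $g$. By continuity, it holds for all regular $g,g'$.

The three conditions $g_0\in H_a(g)$ define relatively closed sets which cover the regular points of $B$. By shrinking $B$, we may assume that $g_0\in H_1(g)$ for all regular $g\in B$. Fix a regular $g_1\in B$, put $\Pi:=H_1(g_1)$, and add the line $g_0g_1$ to $\mathcal L$. Let $B'$ consist of the points of $\Pi\cap B$ on no line of $\mathcal L$. For $g\in B'$, the plane $H_1(g)$ contains $g$, $g_0$ and $g_1$, and so it equals $\Pi$. Thus $L_a(g):=\Pi\cap H_a(g)$, for $a=2,3$, are perpendicular lines through $g$. By \eqref{eq:symmetric}, we have $L_a(g')=L_a(g)$ whenever $g'\in L_a(g)\cap B'$.

A line through a point of $B'$ meets $\bigcup\mathcal L$ in a countable set. So we can choose $p_1\in B'$ and then distinct nearby points $p_2\in L_2(p_1)\cap B'$ and $p_3\in L_3(p_1)\cap B'$ such that $p_4:=L_3(p_2)\cap L_2(p_3)$ is also in $B'$. Then $p_1p_2p_4p_3$ is a small spherical quadrilateral with four right angles, which is impossible.
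\end{proof}

\section{Colourings of the Rational Points}
\label{sec:rational}

Let $K:=\Q(\sqrt2)$ and $\oo:=\Z[\sqrt2]$. For a prime $p$ of $\oo$, write $K_p$ and $\oo_p$ for the completions, and let $\widehat\oo:=\prod_p\oo_p$. The form $x_1^2+x_2^2+x_3^2$ has a non-trivial zero over every $K_p$. This is standard for odd $p$, and it holds over $\Q_2(\sqrt2)$ because every quadratic extension of $\Q_2$ splits the Hamilton quaternions. It fails over $\Q_2$, which is why we use $K$ rather than $\Q$.

The plan is as follows. The colours of large vectors in $\oo^3$ will give a measurable colouring of $P\times P\times\Omega$, where $\Omega$ is a product of $p$-adic planes. The graph $\Omega$ cannot be measurably coloured with finitely many colours, and this lets us remove the last factor. We then apply Lemma~\ref{lem:product} and return to the individual rational points.

Let $\Omega_p$ be the projective plane over $K_p$. Its edges are the pairs with $\ip{x}{y}=0$, carrying the probability measure invariant under $(x,y)\mapsto(\gamma x,(\gamma^{-1})^{\mathsf T}y)$ for $\gamma\in SL_3(\oo_p)$. Let $\Omega:=\prod_p\Omega_p$.

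\begin{lem}
\label{lem:padic}
In every finite measurable partition of $\Omega$, some part contains a set of edges of positive measure.
\end{lem}

\begin{proof}
Suppose that this fails for a partition into $m$ parts. We first remove the large primes. If $p$ has norm $q$, then a two-step random walk in $\Omega_p$ leaves its residue class with probability $q/(q+1)$, and in that case its end is uniform outside that class. This conditional step is negative semidefinite on functions of mean zero. So the one-step operator has norm at most $(q+1)^{-1/2}$ on such functions.

Let $S$ be a non-empty finite set containing all primes of norm at most $m^2$. By taking tensor products, the one-step operator of $\prod_{p\notin S}\Omega_p$ has norm less than $1/m$ on functions of mean zero. Hence any two subsets of measure at least $1/m$ are joined by a positive measure of edges. Assign to each point of $\Omega_S:=\prod_{p\in S}\Omega_p$ the most frequent part in its fibre. This partitions $\Omega_S$ into $m$ measurable sets, each containing almost no edges.

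Since the form is isotropic, for each $p\in S$ there are coordinates in which its bilinear form is a multiple of $x_1y_3+x_3y_1-2x_2y_2$. Write $(u,v)$ for the point $(1:u:u^2-v)$, where $u,v\in\oo_S:=\prod_{p\in S}\oo_p$. Then $(u,v)$ is adjacent to $(u+t,t^2-v)$ for every $t$, and the edge measure is equivalent to Haar measure in the variables $(u,v,t)$. Let $A$ be one of the $m$ parts, and define
\[F(u,v):=\int_{\oo_S}\mathbf 1_A(u+t,t^2-v)\,dt,\qquad E:=\{u:F(u,0)>0\}.\]
Then $F$ vanishes almost everywhere on $A$. The law of $(u+t,t^2)$ is absolutely continuous, and so $F(\cdot,v)\to F(\cdot,0)$ in $L^1$ as $v\to0$.

Now take $u$ uniform in $\oo_S$ and $t$ uniform in a small open ideal. Almost surely, if $(u,t^2)\in A$, then $F(u,t^2)=0$ and $u-t\in E$. Therefore
\[\Pr\big[(u,t^2)\in A\big]\leq\Pr\big[F(u,t^2)=0<F(u,0)\big]+\Pr\big[u\notin E,\ u-t\in E\big].\]
Both terms tend to zero as the ideal shrinks. This cannot happen for all $m$ parts.
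\end{proof}

Fix a colouring $c$ of $P$, and regard it as a colouring of the non-zero vectors of $\oo^3\subseteq\R^3$. Let $\A$ be the ring $\R^2\times\widehat\oo$, with Haar measure normalized so that $D:=[-1,1]^2\times\widehat\oo$ has measure one. For $x\in\oo$ with Galois conjugate $x^\sigma$, put
\[\iota_N(x):=(x/N,\ x^\sigma/N,\ x)\in\A,\qquad [N]:=\{x\in\oo:\iota_N(x)\in D\}.\]
Thus $[N]$ has order $N^2$ elements. A \emph{scale} is a sequence $N=N(n)\to\infty$. All limits in $n$ are taken along a fixed non-principal ultrafilter. The points $\iota_N(x)$ equidistribute, so every uniformly bounded sequence of functions $F$ on $\oo^d$ has a \emph{shadow} $f\in L^\infty(\A^d)$ at scale $N$, defined by
\[\lim\frac{1}{|[N]|^d}\sum_{x\in\oo^d}F(x)\varphi(\iota_Nx)=\int f\varphi\]
for all continuous $\varphi$ of compact support. Let $f^N_i$ be the shadow at scale $N$ of the indicator of $c(x)=i$ on $\oo^3$. Let $g^Z_i$ be the shadow at scale $Z$ of the indicator of $c(z\times z')=i$ on $\oo^3\times\oo^3$. The values of $f^N$ and $g^Z$ are probability vectors.

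We use two standard tools. The first is Vinogradov's Lemma, in which $\|\cdot\|$ denotes the distance to zero in $\R^d/\Z^d$. The second is Ekedahl's sieve.

\begin{lem}[See, e.g.,~{\cite[Lemma~3.2]{GreenTao12}}, applied to each coordinate]
\label{lem:vinogradov}
For all $d$ and $\eta>0$, there is a constant $C$ with the following property. If $0<\delta<1/C$, and $\theta\in\R^d/\Z^d$ satisfies $\|k\theta\|\leq\delta$ for at least $\eta Q$ integers $1\leq k\leq Q$, then $\|b\theta\|\leq C\delta/Q$ for some integer $1\leq b\leq C$.
\end{lem}

\begin{lem}[See~\cite{Ekedahl91,Poonen03}]
\label{lem:ekedahl}
Let $A,B\in\Z[x_1,\dots,x_d]$ be coprime over $\Q$. The upper density of the set of $x\in\Z^d$ for which $A(x)$ and $B(x)$ have a common prime factor greater than $M$ tends to zero as $M\to\infty$.
\end{lem}

\begin{lem}
\label{lem:shadow}
Let $Z$ and $W$ be scales with $Z/W\to\infty$, and let $i$ be a colour.
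\begin{enumerate}
\item[(a)] For almost all $u,u'\in D^3$ and $s,t\in\A$, we have $g_i^Z(u,u')\,f_i^{ZW}(su+tu')=0$.
\item[(b)] For uniform $u,u'\in D^3$, the law of $u\times u'$ is absolutely continuous. Almost surely, $g_i^Z(u,u')>0$ implies $f_i^{Z^2}(u\times u')>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $N:=ZW$, and let $z,z'\in[Z]^3$ and $a,b,a',b'\in[W]$ be independent and uniform. The main step is to show the following. Let $F$ be a sequence of real functions supported on $[2N]^3$, with $|F|\leq1$ and with shadow $f$ at scale $N$. Then
\begin{equation}
\label{eq:variance}
\lim\E_{z,z'}\big|\E_{a,b}F(az+bz')\big|^2\longrightarrow0\quad\text{as }\|f\|_2\to0,
\end{equation}
uniformly in $F$.

Call $(a,b)$ \emph{$C$-good} if $|a|,|a^\sigma|\geq W/C$ and the ideal $(a,b)$ has norm at most $C$. This fails with limiting probability $O(1/C)$. Suppose that $(a,b)$ is $C$-good and that $x,x'$ are uniform in $[Y]$, where $Y\geq W$. Two solutions of $ax+bx'=\text{constant}$ differ by $t(b,-a)$, where $t\in(a,b)^{-1}$ has both conjugates at most $2CY/W$ in absolute value. So
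\begin{equation}
\label{eq:spread}
\text{each value of $ax+bx'$ has probability }O_C\big((YW)^{-2}\big).
\end{equation}

The expectation in \eqref{eq:variance} equals $\E F(az+bz')F(a'z+b'z')$. Let $q:=ab'-a'b$ and $L:=\varepsilon Z/W$, where $\varepsilon>0$ is small and fixed. For $k\in[L]^3$, replacing $(z,z')$ by $(z+b'k,z'-a'k)$ changes the expectation by $O(\varepsilon)$. It adds $qk$ to the first argument and leaves the second unchanged. Define
\[F_q(x):=\E_{k\in[L]^3}F(x+qk),\qquad\|F_q\|^2:=N^{-6}\sum_x|F_q(x)|^2.\]
Average over $k$ and discard the pairs $(a,b)$ and $(a',b')$ which are not $C$-good. Then apply \eqref{eq:spread}, first to each coordinate of $az+bz'$ and then to $q$. This bounds the limit in \eqref{eq:variance} by
\begin{equation}
\label{eq:bound}
O(\varepsilon)+O(1/C)+O_C\Big(\lim\big(\E_{q\in[2W^2]}\|F_q\|^2\big)^{1/2}\Big).
\end{equation}

Identify the characters $\theta$ of $\oo^3$ with $\R^6/\Z^6$, and write $q\theta$ for the character $k\mapsto\theta(qk)$. By Plancherel's Theorem,
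\[\E_q\|F_q\|^2=N^{-6}\int|\widehat F(\theta)|^2\,w(\theta)\,d\theta,\qquad w(\theta):=\E_q\big|\E_k\theta(qk)\big|^2.\]
Suppose that $w(\theta)\geq\eta$. Then $\|q\theta\|=O_\eta(1/L)$ for a proportion at least $\eta/2$ of the values of $q$. Taking differences within one coset of $\Z$, we get $\|r\theta\|=O_\eta(1/L)$ for at least $c_\eta W^2$ integers $1\leq r\leq4W^2$, where $c_\eta>0$. Since $L\to\infty$, Lemma~\ref{lem:vinogradov} places $\theta$ within distance $O_\eta(1/(\varepsilon N))$ of a rational point with denominator $O_\eta(1)$.

For a rational point $\theta_0$ and bounded $\beta$, the quantity $N^{-6}\widehat F(\theta_0+\beta/N)$ converges, uniformly in $\beta$, to a fixed multiple of the Fourier transform of $f$ at the character $(\beta,\theta_0)$ of $\A^3$. So, by Plancherel's Theorem on $\A^3$, the $\theta$ with $w(\theta)\geq\eta$ contribute $O(\|f\|_2^2)$ in the limit, with an absolute constant. The other $\theta$ contribute $O(\eta)$. Letting $\eta\to0$ shows that the last term of \eqref{eq:bound} is $O_C(\|f\|_2)$. This proves \eqref{eq:variance}.

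Now let $\varphi:\A^3\to[0,1]$ be continuous and close to $f_i^N$ in $L^2$ on $([-2,2]^2\times\widehat\oo)^3$. Apply \eqref{eq:variance} to the restriction of $\mathbf 1_{\{c=i\}}-\varphi\circ\iota_N$ to $[2N]^3$. The vectors $z\times z'$ and $az+bz'$ are orthogonal, so they never both have colour $i$. It follows that
\[\int_{D^8}g_i^Z(u,u')\,\varphi(su+tu')=\lim\E\Big[\mathbf 1_{\{c(z\times z')=i\}}\,\varphi\big(\iota_N(az+bz')\big)\Big]\]
tends to zero as $\varphi\to f_i^N$. The law of $su+tu'$ is absolutely continuous, because $s$ and $t$ almost surely generate an open ideal of $\A$. This proves (a) for $s,t\in D$. Replacing $W$ by $mW$ for $m=1,2,\dots$ and rescaling the real coordinates gives (a) in general.

\medskip
(b) Call $(z,z')$ \emph{$C$-good} if both conjugates of $y:=z\times z'$ have length at least $Z^2/C$, and the ideal $\mathfrak d$ generated by the coordinates of $y$ has norm at most $C$. The norms $y_1y_1^\sigma$ and $y_2y_2^\sigma$ are coprime polynomials in the twelve integer coordinates of $(z,z')$. So Lemma~\ref{lem:ekedahl} shows that $\mathfrak d$ is unlikely to have a large prime factor. It is also unlikely to be divisible by a high power of a given prime. Hence the limiting probability of being $C$-good tends to one as $C\to\infty$.

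Let $(z,z')$ be $C$-good. Each member of another pair with cross product $y$ has the form $\tilde z=\alpha z+\beta z'$ with $\alpha,\beta\in K$. Since $\tilde z\times z'=\alpha y$ and $z\times\tilde z=\beta y$, the numbers $\alpha,\beta$ lie in $\mathfrak d^{-1}$ and have conjugates of size $O(C)$. So only $O_C(1)$ pairs have cross product $y$.

Let $g_{i,C}$ be the shadow of the indicator of the $C$-good pairs in $[Z]^6$ with $c(z\times z')=i$. As $|[Z]|^6$ and $|[Z^2]|^3$ have the same order, we obtain
\[\int_{D^6}g_{i,C}(u,u')\,\varphi(u\times u')\leq O_C(1)\int f_i^{Z^2}\varphi\]
for all continuous $\varphi\geq0$ of compact support, and hence for all Borel $\varphi\geq0$. Finally, $g_{i,C}\to g_i^Z$ in $L^1(D^6)$ and $\sum_ig_i^Z=1$. Both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rational}]
Call a vector in $\A^3$ \emph{primitive} if its two real components are non-zero and it is non-zero modulo every prime. Such a vector determines a point of $X:=P\times P\times\Omega$. The primitive vectors have positive measure. Give them the probability measure which is Gaussian in the real components and proportional to Haar measure in $\widehat\oo^3$. Let $\bar f^N(y)$ be the conditional expectation of $f^N$ given the point $y\in X$.

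For uniform $u,u'\in D^3$, the vector $u\times u'$ is primitive with positive probability. Given this event, the law of its image in $X$ is equivalent to the uniform measure. Let $\bar g^Z(y)$ be the conditional expectation of $g^Z(u,u')$, given that $u\times u'$ is primitive with image $y$.

When $u\times u'$ is primitive, $u$ and $u'$ form a basis of the $\A$-module orthogonal to it. So Lemma~\ref{lem:shadow}(a) says that $\bar g^Z$ is compatible with $\bar f^{ZW}$. By Lemma~\ref{lem:shadow}(b), almost everywhere, $\bar g_i^Z>0$ implies $\bar f_i^{Z^2}>0$.

Let $Z_r(n):=n^{2-1/r}$ for $r\geq1$. If $r<s$, then Lemma~\ref{lem:shadow} applies with $Z=Z_s$ and $W=Z_r^2/Z_s$. Hence $\bar g^{Z_s}$ is compatible with $\bar f^{Z_r^2}$, and therefore with $\bar g^{Z_r}$. Let $h$ be a weak limit of a subsequence of $(\bar g^{Z_s})$. Compatibility with a fixed function is preserved under weak limits. Letting $s\to\infty$, we see that $h$ is compatible with every $\bar f^{Z_r^2}$ and every $\bar g^{Z_r}$. Then letting $r\to\infty$, we see that $h$ is a measurable colouring of $X$.

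Next, we record what a single rational point says about the shadows. Let $N:=Z_1^2$. For $\omega\in\Omega$, let $f^\omega$ be the function on $\R^3\times\R^3$ obtained by averaging $f^N$ over the primitive representatives of $\omega$ in $\widehat\oo^3$. Let $v\in\Z^3\setminus\{0\}$, let $j,k,l$ be the three colours other than $c(v)$, and let $\lambda,\mu\in\R$. Choose integers $\lambda_n,\mu_n$ which tend to zero in $\widehat\oo$ and satisfy $\lambda_n/N\to\lambda$ and $\mu_n/N\to\mu$. For any $x\in\oo^3$, the vectors $v$, $x$, $x+\lambda_nv$ and $x+\mu_nv$ lie in a plane, so they do not have four different colours. Taking shadows shows that, for almost every $\omega$, the function $f=f^\omega$ satisfies
\begin{equation}
\label{eq:pencil}
f_j(x,x')+f_k(x+\lambda v,x'+\lambda v)+f_l(x+\mu v,x'+\mu v)\leq2
\end{equation}
for almost all $x,x'\in\R^3$. It is enough to impose this for rational $\lambda,\mu$, so a single null set of $\omega$ serves for all $v,\lambda,\mu$.

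For almost every edge $\omega\omega'$ of $\Omega$, the function $h(\cdot,\omega')$ on $P\times P$ is compatible with $h(\cdot,\omega)$. It is also compatible with $f^\omega$, meaning with its Gaussian average over radii. The probability-vector-valued functions on $P\times P$ form a compact metrizable space in the weak topology. Partition this space into finitely many small Borel sets, pull the partition back by $\omega\mapsto h(\cdot,\omega)$, and apply Lemma~\ref{lem:padic}. Using finer and finer partitions, we obtain edges $\omega_r\omega_r'$ with all of the above properties such that, weakly,
\[h(\cdot,\omega_r)\to h^*,\qquad h(\cdot,\omega_r')\to h^*,\qquad f^{\omega_r}\to f^*.\]
The operator on $L^2(P)$ which averages over neighbours is the Funk transform, which is compact. So its tensor square is compact, and compatibility passes to these limits. Thus $h^*$ is a measurable colouring of $P\times P$ which is compatible with $f^*$. Also, $f^*$ satisfies \eqref{eq:pencil}.

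Take the frame given by Lemma~\ref{lem:product} for $h^*$. Let $x$ be a vector with direction in $T_j$. For each $m\neq j$, there is a point $y\in x^\perp\cap T_m$, and $h_m^*=1$ almost everywhere near $(y,y)$. By compatibility, $f_j^*=1$ almost everywhere near $(x,x)$.

Finally, suppose that $v\in\Z^3\setminus\{0\}$ has colour $i$ but $v\notin\overline{T_i}$. By \eqref{eq:polar}, there is a point $y\in v^\perp\cap T_i$, and the line $y^\perp$ passes through $v$ and meets the other three triangles $T_j,T_k,T_l$. So we can find a vector $x$ and real numbers $\lambda,\mu$ with $x\in T_j$, $x+\lambda v\in T_k$ and $x+\mu v\in T_l$. For $f=f^*$, the left side of \eqref{eq:pencil} then equals $3$ almost everywhere near $(x,x)$. This contradiction shows that the frame fits $P_\Q$.
\end{proof}

\begin{ai}
The arguments and text of this paper were produced by an AI system. The proofs do not rely on computer calculations.
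\end{ai}

\end{document}
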